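# Optimal Delays and James-Stein Shrinkage in Quickest Change Detection for Any Number of Data Streams

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider quickest detection of an unknown mean shift in $K$ Gaussian data streams, subject to an average run length of at least $\gamma$. Halme, Veeravalli and Koivunen showed that, for fixed $K$, James-Stein shrinkage toward a $d$-dimensional subspace lowers the second-order delay coefficient on that subspace from $K$ to $d+2$. We give a James-Stein test that lowers it to the optimal value $d$. The test obeys an explicit delay bound for every $K$, every shift and every $\gamma\ge e$. It is minimax on the subspace and on the whole space simultaneously, up to a factor $1+O(1/\log\gamma)$ and a bounded number of samples, with constants independent of the dimension. The lower bounds follow from a general theorem: to the same accuracy, every stopping rule is matched by a moving-window test, simultaneously at all shifts whose delay is at most a fixed power of $\gamma$ below one. For fixed $K$ we also determine all achievable second-order coefficients, in terms of packing dimension.

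**Index Terms.** Sequential change detection, James-Stein estimator, minimax delay, complete class, hypercontractivity.

## I. Introduction

A system that monitors many sensors rarely knows in advance how a disturbance will affect each of them. In quickest change detection this uncertainty costs delay, and the cost grows with the number of streams $K$. For fixed $K$ it is a term proportional to $K\log\log\gamma$, where $\gamma$ is the required average run length (ARL) to false alarm. Siegmund and Yakir [2] showed that this term is unavoidable in the minimax sense.

Shrinkage was brought to this problem by Wang and Mei [3]. Halme, Veeravalli and Koivunen [1] inserted the James-Stein (JS) estimator into the window-limited CuSum (WL-CuSum) test [4] and the Shiryaev-Roberts-Robbins-Siegmund (SRRS) test [5]. For the first they proved a non-asymptotic delay bound. For the second they showed that $K$ can be replaced by $d+2$ on a chosen $d$-dimensional subspace, with no second-order loss elsewhere. These results do not say how much shrinkage can gain at best. Their optimality statement also requires $K$ to be fixed, whereas shrinkage matters most when $K$ is at least of order $\log\gamma$.

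Later work is surveyed in [6]. The predictive-mixture CuSum test [7] improves the remainder term of WL-CuSum, and plug-in WL-CuSum tests in growing dimension are analyzed in [8]. Other high-dimensional results give sharp first-order constants for sparse changes [9], or rates up to constant and logarithmic factors [10], [11]. Second-order optimality for finitely many alternatives is established in [12]. Attainable first-order rates in general i.i.d. models are characterized in [13]. We know of no earlier result that reaches second-order accuracy uniformly in the dimension.

The contributions of this paper are as follows.

1. We reduce the sequential problem to a fixed-sample testing problem. The reduction treats all post-change parameters at once, and its error does not depend on $K$ (Theorem 1).
2. We construct a JS test with an explicit non-asymptotic delay bound. It needs no condition on the size of the change, and it improves the coefficient $d+2$ of [1] to $d$ (Theorem 2).
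3. We prove matching lower bounds in every dimension, on and off the target subspace (Theorem 3 and Corollary 2).
4. For fixed $K$, we characterize the functions of the post-change parameter that are achievable as second-order coefficients (Theorem 4).

Section II gives the model and background. Section III presents the results, and Section IV concludes. The longer proofs are in the appendices.

**Notation.** Throughout, $\gamma\ge e$ and $b=\log\gamma$. The symbols $c,C,\gamma_0$ denote positive absolute constants that may change from line to line. Under $\mathbb P^\theta$, the vector $Z_t$ has law $\mathcal N(\sqrt t\,\theta,\mathbf I)$. We write $\mathbb P^0(A)$ for the standard Gaussian measure of $A\subset\mathbb R^K$. For an interval $W$ of time indices, $Z_W=|W|^{-1/2}\sum_{n\in W}X_n$.

## II. Preliminaries

### A. Problem formulation

The observations $X_1,X_2,\ldots\in\mathbb R^K$ are independent. Their law is $\mathcal N(0,\mathbf I)$ before an unknown time $\nu$ and $\mathcal N(\theta,\mathbf I)$ from time $\nu$ on, with $\theta\neq0$ unknown. The corresponding measure is $\mathbb P^\theta_\nu$, and $\mathbb P_\infty$ is the measure with no change. A test is a stopping time $T\ge1$ of $\mathcal F_n=\sigma(X_1,\ldots,X_n)$. Put $\mathsf I(\theta)=\|\theta\|^2/2$.

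**False alarm criterion.** We require $T\in\mathcal C_\gamma=\{T:\mathbb E_\infty T\ge\gamma\}$.

**Delay criterion.** We use Lorden's delay [14],
$$\mathcal D^\theta(T)=\sup_{\nu\ge1}\operatorname{ess\,sup}\mathbb E^\theta_\nu\big[(T-\nu+1)^+\mid\mathcal F_{\nu-1}\big].$$

### B. Review of existing results

Consider WL-CuSum with window $w$ and an estimator whose mean squared error satisfies $\mathsf{MSE}_\theta<\|\theta\|^2$. Theorem 1 of [1] gives
$$\mathcal D^\theta\le\frac{b+(w+1)\mathsf I(\theta)+2}{\mathsf I(\theta)-\mathsf{MSE}_\theta/2}.\tag{1}$$
When the error is of order $1/w$, the best window leaves a remainder of order $\sqrt b$ above $b/\mathsf I(\theta)$. The test of [7] reduces this remainder to $O(\log^2b)$.

For a subspace $\mathbb V$ of dimension $d<K-2$, Theorem 2 and Corollary 1 of [1] show that JS-SRRS satisfies
$$\mathsf I(\theta)\mathcal D^\theta\le\begin{cases}b+\frac{d+2}2\log b+O(1),&\theta\in\mathbb V,\\[2pt] b+\frac K2\log b+O(1),&\theta\notin\mathbb V.\end{cases}\tag{2}$$
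The $O(1)$ terms depend on $K$ and $\theta$. The second line agrees with the minimax bound of [2]. For fixed $K$ and Pollak's delay criterion, that paper also identifies the constant term.

### C. The James-Stein statistic

For $m\ge1$ define
$$J_m(x)=\tfrac12\big[x-m\log(1+x/m)\big]\quad(x\ge0),\qquad J_m(x)=0\quad(x<0).$$
This function is convex. Let $\psi_m$ be its inverse on $[0,\infty)$, which is concave.

Let $P$ be an orthogonal projection of rank $m$, and put a centered isotropic Gaussian prior on its range. The resulting log-likelihood ratio of $Z_t=z$ is $\frac12[s\|Pz\|^2+m\log(1-s)]$, where $s\in[0,1)$ is the shrinkage factor of the posterior mean. Its maximum over $s$ is $J_m(\|Pz\|^2-m)$, attained at
$$s=\big(1-m/\|Pz\|^2\big)^+ .$$
This is the empirical Bayes form [15] of the positive-part JS factor, with $m$ in place of $m-2$. The next two lemmas describe the statistic before and after the change. They are proved in Appendix A.

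**Lemma 1.** *Let $x,u\ge0$, $z\in\mathbb R$ and $s=x/(m+x)$.*

*(a) We have $sx/4\le J_m(x)\le sx/2$ and*
$$0\le J_m(z)-J_m(x)-\frac s2(z-x)\le\frac{(z-x)^2}{4(m+x)}.$$

*(b) We have $2\max(u,\sqrt{mu})\le\psi_m(u)\le4u+2\sqrt{mu}$.*

*(c) Let $f_m$ be the $\chi^2_m$ density and $Q_m(u)=\mathbb P(\chi^2_m>m+\psi_m(u))$. Then $f_m(m+x)\ge c\sqrt m\,e^{-J_m(x)}/(m+x)$, and*
$$\frac{c\sqrt m\,e^{-u}}{\psi_m(u+1)}\le Q_m(u)\le e^{-u},\qquad Q_m(u)\le\frac{\sqrt{\min(m,u)}}{2\sqrt\pi\,u}\,e^{-u}\quad(u>0).$$

**Lemma 2.** *Take one or two mutually orthogonal projections $P_l$ of ranks $m_l\ge1$, and put $U(z)=\sum_lJ_{m_l}(\|P_lz\|^2-m_l)$. Let $u>0$, and let $n<\infty$ solve $\sum_lJ_{m_l}(n\|P_l\theta\|^2)=u$. Then $H(t)=\mathbb P^\theta(U(Z_t)\le u)$ is nonincreasing, and*
$$\Big(1-\frac Cu\Big)n\le\int_0^{2n}H(t)\,dt\le\int_0^\infty H(t)\,dt\le\Big(1+\frac5{4u}\Big)n.$$

## III. Change detection using scan tests

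### A. Reduction to fixed-sample tests

Moving-window rules and geometrically spaced window lengths are classical; see Lai [16]. We use a grid whose ratio depends on $\gamma$:
$$\lambda=1+1/b,\qquad t_i=b(\lambda^i-1),\qquad w_i=\lceil t_i\rceil,\qquad i\ge0.$$
Since $t_{i+1}=t_i+\lambda^i=\lambda t_i+1$ and $w_i<t_i+1\le t_{i+1}$, we have
$$w_i\le b\lambda^i,\qquad w_{i+s}\ge\lambda^{s-1}w_i\quad(s\ge0).\tag{3}$$
Also $\lambda^b\ge2$. For nonincreasing $H:[0,\infty)\to[0,1]$ and $a>0$, comparing sums with integrals gives
$$\sum_{i\ge1}\lambda^iH(w_i)\le\lambda\int_0^\infty H,\qquad\sum_{i\ge0:\,t_i\le a}\lambda^iH(w_i)\ge\int_0^aH-1.\tag{4}$$

Let $\mathcal A=(A_i)_{1\le i\le i^*}$ be Borel subsets of $\mathbb R^K$, where $i^*\le\infty$, and put $A_0=\emptyset$. At each time $n\ge w_i$ divisible by $\lfloor\lambda^i\rfloor$, the *scan test* $T_{\mathcal A}$ examines the window $W$ of the last $w_i$ observations. It stops if $Z_W\in A_i$. Define the weighted sums of error probabilities
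$$F(\mathcal A)=\sum_{i=1}^{i^*}\lambda^{-i}\,\mathbb P^0(A_i),\qquad G_\theta(\mathcal A)=\sum_{i=0}^{i^*}\lambda^i\,\mathbb P^\theta(Z_{w_i}\notin A_i).$$

**Theorem 1.** *(a) If $F(\mathcal A)\le1/(4\gamma)$, then $T_{\mathcal A}\in\mathcal C_\gamma$. If $G_\theta(\mathcal A)<t_{i^*+1}$, where $t_\infty=\infty$, then*
$$\mathcal D^\theta(T_{\mathcal A})\le\frac{1+\lambda G_\theta(\mathcal A)}{1-G_\theta(\mathcal A)/t_{i^*+1}}.$$

*(b) For each $\varepsilon\in(0,1/2)$ there are $C_\varepsilon$ and $\gamma_\varepsilon$, depending only on $\varepsilon$, with the following property. Let $\gamma\ge\gamma_\varepsilon$, and let $i^*$ be the largest index with $w_{i^*}\le\gamma^{1-\varepsilon}$. For every $K$ and every $T\in\mathcal C_\gamma$ there is $\mathcal A$ such that*
$$F(\mathcal A)\le\frac1{4\gamma},\qquad G_\theta(\mathcal A)\le\Big(1+\frac{C_\varepsilon}b\Big)\mathcal D^\theta(T)+C_\varepsilon\quad\text{for all }\theta.$$

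*Proof.* See Appendix B. For (b), we condition the event of an alarm within a window on the sum over that window. This gives a fixed-sample test of each length. Hypercontractivity shows that these tests are nearly orthogonal in different windows, which bounds their $L^2$ norms. Smoothing and thresholding then produce the sets $A_i$. ∎

**Corollary 1.** *Let $\varepsilon\in(0,1/2)$, and let $\gamma$ be large in terms of $\varepsilon$. For every $T\in\mathcal C_\gamma$ there is a scan test $T_{\mathcal A}\in\mathcal C_\gamma$ such that*
$$\mathcal D^\theta(T_{\mathcal A})\le(1+C'_\varepsilon/b)\,\mathcal D^\theta(T)+C'_\varepsilon\quad\text{whenever }\mathcal D^\theta(T)\le\gamma^{1-2\varepsilon},$$
*where $C'_\varepsilon$ depends only on $\varepsilon$.*

*Proof.* Combine (a) and (b). Since $t_{i^*+1}>\gamma^{1-\varepsilon}-1$, we have $G_\theta/t_{i^*+1}\le1/b$ for large $\gamma$. ∎

When the delay is of order $b$, as in (2), the loss in Corollary 1 is a bounded number of samples.

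**Remark 1.** The reduced problem is of Neyman-Pearson type. For a finite measure $\mu$, let $L_k$ be the $\mu$-mixture of the likelihood ratios of $Z_k$. For $\zeta>0$, the quantity $\int G_\theta\,d\mu+\zeta F$ is minimized term by term by $A_i=\{\lambda^{2i}L_{w_i}>\zeta\}$.

### B. The JS-scan test

Let $\mathbb V$ be a subspace of dimension $1\le d<K$. Let $P_1$ and $P_2$ project onto $\mathbb V$ and $\mathbb V^\perp$. Put
$$\beta_m=b+\tfrac12\log\min(m,b)+2,\qquad\beta_*=b+2\log b+4.$$
The *JS-scan test* $T^{\rm JS}$ is the scan test with $i^*=\infty$ and $A_i=A$ for all $i\ge1$. Here $A$ is the set of $z$ satisfying at least one of
$$\begin{gathered}J_d(\|P_1z\|^2-d)>\beta_d,\qquad J_K(\|z\|^2-K)>\beta_K,\\ J_d(\|P_1z\|^2-d)+J_{K-d}\big(\|P_2z\|^2-(K-d)\big)>\beta_*.\end{gathered}\tag{5}$$
Let $n_*(\theta)$ be the solution $n$ of
$$J_d(n\|P_1\theta\|^2)+J_{K-d}(n\|P_2\theta\|^2)=\beta_*.$$

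**Theorem 2.** *For all $K$, $d$ and $\gamma\ge e$ we have $T^{\rm JS}\in\mathcal C_\gamma$. For every $\theta\ne0$,*
$$\mathcal D^\theta(T^{\rm JS})\le3+\Big(1+\frac2b\Big)^2\min\left\{\frac{\psi_d(\beta_d)}{\|P_1\theta\|^2},\ \frac{\psi_K(\beta_K)}{\|\theta\|^2},\ n_*(\theta)\right\}.\tag{6}$$
*The same holds if only some conditions in (5), and the corresponding terms in (6), are kept.*

*Proof.* By Lemma 1(c), each of the first two events in (5) has null probability at most $1/(2\sqrt\pi e^2b\gamma)<0.04/(b\gamma)$. The two summands in the third are independent, and each is stochastically smaller than a unit exponential variable. That event therefore has probability at most
$$(1+\beta_*)e^{-\beta_*}\le\frac6{e^4b\gamma}<\frac{0.11}{b\gamma}.$$
As $\sum_{i\ge1}\lambda^{-i}=b$, we get $F\le1/(4\gamma)$.

Let $n$ be the minimum in (6). Apply Lemma 2 to the corresponding statistic, whose threshold exceeds $b$. By (4), $G_\theta\le1+\lambda(1+\frac5{4b})n$. Now use Theorem 1(a), together with $1+\lambda\le3$ and $\lambda^2(1+\frac5{4b})\le(1+\frac2b)^2$ for $b\ge1$. ∎

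For fixed $m$ we have $\psi_m(u)=2u+m\log u+O(1)$. Hence, for fixed $K$ and $\theta$,
$$\mathsf I(\theta)\mathcal D^\theta(T^{\rm JS})\le\begin{cases}b+\frac d2\log b+O(1),&\theta\in\mathbb V,\\[2pt] b+\frac K2\log b+O(1),&\theta\notin\mathbb V.\end{cases}\tag{7}$$
This improves (2), removes the restriction $d<K-2$, and has a smaller remainder than (1) or the bound of [7]. Expansion (7) alone could also be obtained by running two classical mixture rules in parallel. Bound (6) is stronger because it holds for all $K$, $\theta$ and $\gamma$ at once.

**Remark 2.** The test examines at most $\sum_{i\ge1}1/\lfloor\lambda^i\rfloor\le2b$ windows per observation on average. Each costs $O(K)$ operations if the partial sums of $P_1X_n$ and $P_2X_n$ are stored. JS-SRRS updates $n$ statistics at time $n$. The tests of [4] and [7] use fewer windows than ours.

### C. Lower bounds in every dimension

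Let $\mathbb S$ be a subspace of dimension $m\ge1$. For $r>0$, let $\mu_r$ be the probability measure on the shell $\{\theta\in\mathbb S:r^2\le\|\theta\|^2\le2r^2\}$ with density proportional to $\|\theta\|^{2-m}$. For $m\ge3$ this is Stein's harmonic prior [17], restricted to the shell.

**Theorem 3.** *Let $\gamma\ge\gamma_0$ and $T\in\mathcal C_\gamma$.*

*(a) Let $0\le v\le b/2$ and $x=\psi_m(\beta_m-v)$, and suppose that $n:=x/r^2\le\sqrt\gamma$. Then*
$$\mathcal D^\theta(T)\ge\Big(1-\frac Cb\Big)\frac x{\|\theta\|^2}-C$$
*for all $\theta$ in the shell, outside a set of $\mu_r$-measure at most $C(1+n/b)e^{-v}$.*

*(b) For $\theta\ne0$, let $\Theta(\theta)=\{\theta':\|P_l\theta'\|=\|P_l\theta\|,\ l=1,2\}$. Then*
$$\sup_{\theta'\in\Theta(\theta)}\mathcal D^{\theta'}(T)\ge\Big(1-C\,\frac{\log(1+b+n_*(\theta))}b\Big)n_*(\theta).$$

*Proof.* See Appendix C. ∎

**Corollary 2.** *For every $K$, every subspace $\mathbb S$ of dimension $m\ge1$ and every $\gamma\ge\gamma_0$,*
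$$\Big(1-\frac Cb\Big)\psi_m(\beta_m)\le\inf_{T\in\mathcal C_\gamma}\ \sup_{\theta\in\mathbb S\setminus\{0\}}\|\theta\|^2\big(\mathcal D^\theta(T)-3\big)\le\Big(1+\frac2b\Big)^2\psi_m(\beta_m).$$
*The JS-scan test meets the upper bound for $\mathbb S=\mathbb V$ and $\mathbb S=\mathbb R^K$ simultaneously.*

*Proof.* The upper bound follows from Theorem 2. For the lower bound, apply Theorem 3(a) with $r^2=x/b$, so that $n=b$. Take $v$ to be an absolute constant for which the exceptional measure is below one. Some $\theta$ with $\|\theta\|^2\le2x/b$ then has $\|\theta\|^2(\mathcal D^\theta(T)-3)\ge(1-C/b)x$. By concavity, $x\ge(1-v/b)\psi_m(\beta_m)$. ∎

A constant must be subtracted from the delay here, because $\mathcal D^\theta\ge1$ however large $\theta$ is.

The minimax value $\psi_m(\beta_m)$ equals $2b+m\log b+O(1)$ for fixed $m$, and it is asymptotic to $2\sqrt{mb}$ when $b\to\infty$ and $m/b\to\infty$. Corollary 2 covers the whole transition between these regimes. With $m$ and $r$ fixed, Theorem 3(a) also shows that neither coefficient in (7) can be lowered throughout any fixed shell.

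Part (b) concerns shifts at any angle to $\mathbb V$. When $n_*(\theta)$ is at most polynomial in $b$, knowing both $\|P_1\theta\|$ and $\|P_2\theta\|$ would improve on the JS-scan test by at most a factor $1+O(\log b/b)$ and three samples.

**Remark 3.** The second condition in (5) is a maximum likelihood (chi-square) test. By Theorem 3(a), on a shell where delays are $O(b)$, a rule can gain the equivalent of $v$ units of threshold over that test on only a fraction $O(e^{-v})$ of the shell. This limit on the benefit of shrinkage holds in every dimension.

### D. Achievable second-order terms

Fix $K$. For a family of tests $T_\gamma\in\mathcal C_\gamma$, define
$$\kappa(\theta)=\limsup_{\gamma\to\infty}\frac{\mathsf I(\theta)\mathcal D^\theta(T_\gamma)-b}{\frac12\log b}.$$
It is remarked in [1] that an SRRS test can improve on the coefficient $K$ only on a Lebesgue null set. We give the exact condition, for arbitrary tests.

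The upper box dimension of a bounded set $E$ is $\limsup_{\delta\to0}\log M(\delta)/\log(1/\delta)$, where $M(\delta)$ is the largest size of a $\delta$-separated subset. The packing dimension $\dim_{\rm P}E$ is the infimum of those $s$ for which $E$ is covered by countably many bounded sets of upper box dimension at most $s$ [18, Ch. 3].

**Theorem 4.** *Let $g:\mathbb R^K\setminus\{0\}\to[0,\infty)$ be any function. There is a family $T_\gamma\in\mathcal C_\gamma$ with $\kappa\le g$ everywhere if and only if*
$$\dim_{\rm P}\{\theta:g(\theta)\le s\}\le s\qquad\text{for all }s\ge0.$$

*Proof.* See Appendix D. ∎

For example, $g(\theta)$ may be the number of affected streams. Theorem 4 is a change detection counterpart of results on superefficiency in universal coding [19], [20], and of the link between code length and packing dimension [21].

## IV. Conclusion

We reduced Gaussian mean-shift detection to fixed-sample testing, with relative error $O(1/\log\gamma)$ in every dimension. The reduction yields the minimax delay, shows that the JS-scan test attains it both on the target subspace and on the whole space, and determines the achievable second-order coefficients.

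The results have some limits. Corollary 1 does not cover delays of size $\gamma^{1-o(1)}$. The constants in the lower bounds are not optimized, and we make no claim about numerical performance at small $\gamma$ beyond (6). We also do not settle whether the JS version of WL-CuSum has a smaller exact delay than its maximum likelihood version for every $\theta$ and $\gamma$, as suggested in [1].

## Appendix A. Proofs of Lemmas 1 and 2

*Proof of Lemma 1.* We have $J_m'(z)=z^+/(2(m+z^+))$. For $z\in[0,x]$ this lies between $z/(2(m+x))$ and $s/2$. Moreover, $|J_m'(z)-J_m'(x)|\le|z-x|/(2(m+x))$ for all $z$. Integration gives (a). Part (b) follows from
$$\frac{x^2}{4(m+x)}\le J_m(x)\le\min\Big(\frac x2,\frac{x^2}{4m}\Big).$$

By Stirling's formula, there is $c_m\in[e^{-1/6}\pi^{-1/2},\pi^{-1/2}]$ such that
$$f_m(m+x)=\frac{c_m\sqrt m}{2(m+x)}e^{-J_m(x)},\qquad\text{hence}\qquad Q_m(u)=c_m\sqrt m\int_u^\infty\frac{e^{-v}}{\psi_m(v)}\,dv.$$
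Restricting the integral to $[u,u+1]$ gives the lower bound in (c). Using $\psi_m(v)\ge\psi_m(u)$ and (b) gives the last upper bound. The bound $Q_m(u)\le e^{-u}$ is Chernoff's. ∎

*Proof of Lemma 2.* Rescale time so that $n=1$. Put
$$x_l=\|P_l\theta\|^2,\qquad s_l=\frac{x_l}{m_l+x_l},\qquad y=\sum_ls_lx_l=\sum_ls_l^2(m_l+x_l).$$
Lemma 1(a) gives $y\ge2u$.

Let $Y_l(t)$ be independent right-continuous compound Poisson processes. The $l$th starts from an independent $\chi^2_{m_l}$ variable and jumps at rate $x_l/2$, with exponential jumps of mean $2$. By the Poisson representation of the noncentral chi-square law, $(Y_l(t))_l$ has the law of $(\|P_lZ_t\|^2)_l$ for each $t$. The process $U_t=\sum_lJ_{m_l}(Y_l(t)-m_l)$ is nondecreasing. Hence $H(t)=\mathbb P(\tau>t)$, where $\tau=\inf\{t:U_t>u\}$.

Each $M_l(t)=Y_l(t)-m_l-x_lt$ is a centered martingale with variance $2m_l+4x_lt$. Define
$$M=\sum_ls_lM_l,\qquad S(t)=y(t-1)+M(t),\qquad R=\sup_{t\le2}\sum_l\frac{M_l(t)^2}{m_l+x_l}.$$
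Apply Lemma 1(a) at the points $x_l$. It gives
$$S(t)\le2(U_t-u)\le S(t)+y(t-1)^2+R,\tag{8}$$
where the first inequality holds for all $t$ and the second for $t\le2$.

*Upper bound.* By (8), $\tau\le\tau'=\inf\{t:S(t)>0\}$. The process $S-S(0)$ is compound Poisson with mean $yt$, and each type of jump is exponential with mean at most $2$. Wald's identity and memorylessness give
$$y\,\mathbb E\tau'\le\mathbb E(y-M(0))^++2=y+\mathbb E(M(0)-y)^++2.$$
Now $(a-y)^+\le a^2/(4y)$ and $\mathbb EM(0)^2\le2y$. Therefore $\mathbb E\tau\le1+5/(2y)\le1+5/(4u)$.

*Lower bound.* Doob's inequality gives $\mathbb ER\le64$, and Cauchy-Schwarz gives $|M(t)|\le\sqrt{yR}$ for $t\le2$. Put $\sigma=\min(\tau,2)$ and $\delta=4\sqrt{R/y}$, which is positive almost surely.

If $\delta\le1/2$, then (8) shows that $U_{1-\delta}<u<U_{1+\delta}$, so $|\tau-1|\le\delta$. Evaluating (8) at $\tau$ then gives $S(\sigma)\ge-17R$. If $\delta>1/2$, then $y<64R$, so $S(\sigma)\ge-y-\sqrt{yR}\ge-72R$.

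By optional stopping, $y(\mathbb E\sigma-1)=\mathbb ES(\sigma)\ge-C$. Since $\mathbb E\sigma=\int_0^2H$, the lemma follows. ∎

## Appendix B. Proof of Theorem 1

### Part (a)

Since $\lfloor\lambda^i\rfloor\ge\lambda^i/2$, a union bound gives $\mathbb P_\infty(T_{\mathcal A}\le t)\le2Ft\le t/(2\gamma)$. Integrating the complementary probability over $[0,2\gamma]$ gives $\mathbb E_\infty T_{\mathcal A}\ge\gamma$.

Write $p_i=\mathbb P^\theta(Z_{w_i}\notin A_i)$. Let $N_\nu$ be the delay when only windows contained in $[\nu,\infty)$ are used. It is independent of $\mathcal F_{\nu-1}$ and is at least $(T_{\mathcal A}-\nu+1)^+$.

Such a window of length $w_i$ is examined within $w_i+\lfloor\lambda^i\rfloor-1<t_{i+1}$ observations. Hence $\mathbb P^\theta_\nu(N_\nu>t)\le p_i$ for $t\ge t_{i+1}$, and
$$\mathbb E^\theta_\nu\min(N_\nu,t_{i^*+2})\le t_1+\sum_{i=0}^{i^*}(t_{i+2}-t_{i+1})p_i=1+\lambda G_\theta.$$
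This settles the case $i^*=\infty$.

Otherwise, put $B=\lceil t_{i^*+1}\rceil\le t_{i^*+2}$. As $\sum_{i\le i^*}\lambda^i=t_{i^*+1}$, we have $\mathbb P^\theta_\nu(N_\nu>B)\le\min_ip_i\le G_\theta/t_{i^*+1}$. Both bounds are uniform in $\nu$. Restart on consecutive independent blocks of length $B$ and sum the geometric series. ∎

### Part (b)

**Step 1: fixed-sample tests.** If $\mathbb E_\infty T=\infty$, truncate $T$ at a large constant, which does not increase its delay. We may thus assume that $\Gamma=\mathbb E_\infty T\in[\gamma,\infty)$. We average over change points as in the integral delay criterion [22]. Put $\phi_0=0$ and
$$\phi_k(z)=\frac1\Gamma\sum_{\nu\ge1}\mathbb P_\infty\big(\nu\le T<\nu+k\ \big|\ Z_{[\nu,\nu+k)}=z\big),\qquad k\ge1.$$
The event $\{T\ge\nu\}$ is independent of $Z_{[\nu,\nu+k)}$, so the $\nu$th term is at most $\mathbb P_\infty(T\ge\nu)$. Also, $T$ lies in at most $k$ windows of length $k$. For suitable versions, therefore,
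$$0\le\phi_k\le1,\qquad\mathbb E^0\phi_k\le k/\gamma.\tag{9}$$

On $\mathcal F_{\nu+k-1}$, the density $d\mathbb P^\theta_\nu/d\mathbb P_\infty$ is a function of $Z_{[\nu,\nu+k)}$. It follows that
$$q_\theta(k):=1-\mathbb E^\theta\phi_k(Z_k)=\frac1\Gamma\sum_\nu\mathbb P^\theta_\nu(T\ge\nu+k).$$
Thus $q_\theta$ is nonincreasing. Since $\mathbb E^\theta_\nu(T-\nu+1)^+\le\mathcal D^\theta(T)\,\mathbb P_\infty(T\ge\nu)$,
$$\sum_{k\ge0}q_\theta(k)\le\mathcal D^\theta(T).\tag{10}$$

**Step 2: low Hermite degrees.** Norms and inner products of functions refer to the standard Gaussian measure. Write $\phi=\sum_l\phi^{(l)}$ for the Hermite expansion by degree, and $O_\rho\phi=\sum_l\rho^l\phi^{(l)}$. We use two standard facts, valid in every dimension [23], [24, Ch. 11].

- *Mehler's formula:* $O_\rho\phi(z)=\mathbb E\,\phi(\rho z+\sqrt{1-\rho^2}\,\xi)$, with $\xi$ standard Gaussian.
- *Hypercontractivity:* $\|O_{\sqrt{p-1}}\,\phi\|_2\le\|\phi\|_p$ for $1<p\le2$.

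Put $p=1+\varepsilon/16$, $\eta=\varepsilon/(8\log(16/\varepsilon))$ and $L=\eta b$. Take $\gamma$ large enough that $L\ge4$. Then also $i^*\le2b^2$. Let $\varphi_i=\phi_{w_i}$, and let $\varphi_i^{\rm lo}$ be its part of degree less than $L$. The usual low-degree estimate and (9) give
$$\|\varphi_i^{\rm lo}\|_2\le(p-1)^{-L/2}\|\varphi_i\|_p\le\gamma^{\varepsilon/16}(w_i/\gamma)^{1/p}\le\gamma^{\varepsilon/8}\,w_i/\gamma.\tag{11}$$

**Step 3: a second-moment bound.** We claim that
$$\Sigma:=\sum_{i=1}^{i^*}\lambda^{-i}\|\varphi_i\|_2^2\le C_\varepsilon/\gamma.\tag{12}$$
Define
$$\Xi=\sum_{i=1}^{i^*}\lambda^{-i}\sum_{|W|=w_i}\varphi_i(Z_W)\,\mathbf 1\{T\in W\},$$
where $W$ runs over intervals of positive integers. The definition of $\phi_k$ gives $\mathbb E_\infty\Xi=\Gamma\Sigma$.

Only intersecting pairs $W,W'$ contribute to $\Xi^2$. For such a pair, bound $\mathbf 1\{T\in W\cap W'\}$ by $\mathbf 1\{T\ge\min(W\cup W')\}$. The latter is independent of $(Z_W,Z_{W'})$. Summing over the leftmost point of the pair produces a factor $\Gamma$. Hence
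$$(\Gamma\Sigma)^2\le\mathbb E_\infty\Xi^2\le\Gamma\sum_{i,j}\lambda^{-i-j}\sum_{\rm shifts}\langle\varphi_i,O_\rho\varphi_j\rangle.\tag{13}$$
The inner sum runs over the $w_i+w_j-1$ relative positions in which the windows meet, and $\rho=|W\cap W'|/\sqrt{w_iw_j}$. Each inner product is at most
$$\rho^L\|\varphi_i\|_2\|\varphi_j\|_2+\|\varphi_i^{\rm lo}\|_2\|\varphi_j^{\rm lo}\|_2.\tag{14}$$

Let $k=\min(w_i,w_j)$ and $y=\max(w_i,w_j)/k$. The overlap equals $k$ in $k(y-1)+1$ positions, and takes each smaller positive value twice. Using $y-1\le4y^{L/4}/L$ and then (3),
$$\begin{aligned}\sum_{\rm shifts}\rho^L&\le y^{-L/2}\Big(k(y-1)+1+\frac{2k}L\Big)\le y^{-L/4}\Big(1+\frac{6k}L\Big)\\&\le\Big(1+\frac6\eta\Big)\lambda^{(i+j)/2}\,2^{-\eta(|i-j|-1)/4}.\end{aligned}$$
The last factor is summable in $i-j$. By Cauchy-Schwarz, the first terms in (14) therefore contribute at most $C_\varepsilon\Sigma$ to the double sum in (13). By (3) and (11), the second terms contribute at most
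$$(2b^2)^2\cdot2\gamma^{1-\varepsilon}\cdot b^2\gamma^{\varepsilon/4-2},$$
which is below $1/\gamma$ for large $\gamma$. Thus $\gamma\Sigma^2\le\Gamma\Sigma^2\le C_\varepsilon\Sigma+1/\gamma$, which proves (12).

**Step 4: the sets.** Let $j^*=\lceil\log_2b\rceil$, and let $a$ be a positive integer to be chosen. For $1\le i\le i^*$ and $j\ge1$, put
$$h_{i,j}=O_\rho\varphi_i,\qquad\rho^2=w_i/w_{i+aj}.$$
For $l\le i^*$, let $A_l$ be the union of the sets $\{h_{i,j}>2^{-j}\}$ over all $i\ge1$ and $1\le j\le j^*$ with $i+aj=l$.

By (3),
$$\|h_{i,j}\|_2^2\le2^{-\eta(aj-1)}\|\varphi_i\|_2^2+\|\varphi_i^{\rm lo}\|_2^2.$$
Markov's inequality, (11) and (12) now give
$$F(\mathcal A)\le\sum_{j\le j^*}4^j\sum_i\lambda^{-i}\|h_{i,j}\|_2^2\le\frac{C_\varepsilon}\gamma\sum_{j\ge1}4^j2^{-\eta(aj-1)}+12b^5\gamma^{-1-3\varepsilon/4}.$$
Choose $a$, depending only on $\varepsilon$, so that the first term is at most $1/(8\gamma)$. The second term is at most $1/(8\gamma)$ for large $\gamma$.

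**Step 5: the delay.** Fix $\theta$ and $i$. Realize all $Z_k$ as normalized partial sums of one $\mathcal N(\theta,\mathbf I)$ sample. For $k\le k'$, the law of $Z_k$ given $Z_{k'}$ is $\mathcal N(\rho Z_{k'},(1-\rho^2)\mathbf I)$ with $\rho^2=k/k'$, whatever the value of $\theta$. Therefore the variables $V_j=h_{i,j}(Z_{w_{i+aj}})\in[0,1]$ satisfy
$$\mathbb E^\theta V_1=1-q_\theta(w_i),\qquad V_{j+1}=\mathbb E^\theta\big[V_j\mid Z_{w_{i+a(j+1)}}\big].$$

We have $\min(V_j,2^{1-j})\le2^{-j}\mathbf 1\{V_j>2^{-j}\}+\min(V_j,2^{-j})$. Jensen's inequality applied to the last term gives
$$\mathbb E^\theta\min(V_j,2^{1-j})\le2^{-j}\,\mathbb P^\theta(V_j>2^{-j})+\mathbb E^\theta\min(V_{j+1},2^{-j}).$$
Iterating yields $\mathbb E^\theta V_1\le\sum_{j\le j^*}2^{-j}\mathbb P^\theta(V_j>2^{-j})+2^{-j^*}$. Equivalently,
$$\sum_{j\le j^*}2^{-j}\,\mathbb P^\theta(V_j\le2^{-j})\le q_\theta(w_i).\tag{15}$$

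Put $p_l=\mathbb P^\theta(Z_{w_l}\notin A_l)$. If $i+aj\le i^*$, then $p_{i+aj}\le\mathbb P^\theta(V_j\le2^{-j})$. For $l\le aj$ we use $\lambda^{l-aj}p_l\le1$. By (15), (4) and (10),
$$\begin{aligned}G_\theta\sum_{j\le j^*}2^{-j}\lambda^{-aj}&=\sum_{j\le j^*}2^{-j}\sum_{l=0}^{i^*}\lambda^{l-aj}p_l\\&\le2a+1+\sum_{i\ge1}\lambda^iq_\theta(w_i)\le2a+1+\lambda\,\mathcal D^\theta(T).\end{aligned}$$
Since $\lambda^{-aj}\ge1-aj/b$ and $2^{-j^*}\le1/b$, the factor multiplying $G_\theta$ is at least $1-(2a+1)/b$. This proves (b). ∎

## Appendix C. Proof of Theorem 3

Consider a rotation-invariant prior $\mu$ on a subspace of dimension $m$. The mixture likelihood ratio of $Z_k$ is a function $\ell_k(Y)$ of the squared norm $Y$ of its projection onto that subspace. The function $\ell_k$ is nondecreasing, being a mixture of hyperbolic cosines. Consequently,
$$\ell_k(m+\psi_m(u))\le\frac{\mathbb P^\mu(Y>m+\psi_m(u))}{Q_m(u)},\qquad u\ge0,\tag{16}$$
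where $\mathbb P^\mu=\int\mathbb P^\theta d\mu$.

### Part (a)

Put $u=\beta_m-v\ge b/2$ and $\mu=\mu_r$. Under $\mu$, the variable $\|\theta\|^2$ is uniform on $[r^2,2r^2]$. We first show that, for all $k\ge1$,
$$\ell_k(m+x)\le Ce^u\,\frac{m+x}{x\sqrt m}\le\frac{Ce^u}{\sqrt{\min(m,u)}}\le C\gamma e^{-v}.\tag{17}$$
The last two inequalities follow from Lemma 1(b) and the definition of $\beta_m$. For the first there are two cases.

If $kr^2<x/4$, the noncentrality of $Y$ is at most $x/2$. Chebyshev's inequality gives $\mathbb P^\mu(Y>m+x)\le8(m+x)/x^2$. Now apply (16), Lemma 1(c) and $\psi_m(u+1)\le2x$.

If $kr^2\ge x/4$, let $f_{m,s}$ be the chi-square density with noncentrality $s$. The Poisson representation and the identity $\sum_{j\ge1}f_{2j}=1/2$ on $(0,\infty)$ give
$$\int_0^\infty f_{m,s}(m+x)\,ds=2\sum_{j\ge0}f_{m+2j}(m+x)=2f_m(m+x)+\mathbb P(\chi^2_m\le m+x)\le2.$$
Hence $\ell_k(m+x)\le2/(kr^2f_m(m+x))\le8/(xf_m(m+x))$, and Lemma 1(c) completes the proof of (17).

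Take $\mathcal A$ from Theorem 1(b) with $\varepsilon=1/4$. Every index with $t_i\le2n$ satisfies $i\le i^*$ and $\lambda^i\le1+2n/b$. Define
$$e(\theta)=\sum_{i\ge1:\,t_i\le2n}\lambda^i\,\mathbb P^\theta(Z_{w_i}\in A_i,\ Y\le m+x).$$
On the shell, $n/2\le x/\|\theta\|^2\le n$. By (4) and Lemma 2,
$$G_\theta(\mathcal A)\ge(1-C/b)\,x/\|\theta\|^2-1-e(\theta).$$
By (17),
$$\int e\,d\mu\le C\gamma e^{-v}(1+2n/b)^2F(\mathcal A)\le C(1+n/b)^2e^{-v}.$$
By Markov's inequality, $e(\theta)\le1+n/b\le1+2x/(b\|\theta\|^2)$ outside a set of measure at most $C(1+n/b)e^{-v}$. The bound $G_\theta\le(1+C/b)\mathcal D^\theta(T)+C$ finishes the proof. ∎

### Part (b)

Write $n_*=n_*(\theta)$ and $u=b-3\log b-\log(1+n_*)$. If $u<b/2$, the claim is trivial for $C\ge8$. Assume therefore that $u\ge b/2$.

Let $U$ be the third statistic in (5), and let $H$ and $n$ be as in Lemma 2 at level $u$. By convexity, $(u/\beta_*)n_*\le n\le n_*$. The function $H$ is the same at all points of $\Theta(\theta)$.

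Let $\mu$ be the product of the uniform measures on the two spheres defining $\Theta(\theta)$. Its likelihood ratio is a product of two factors of the type in (16). By (16) and Lemma 1(b),(c), a factor whose JS statistic equals $u'$ is at most $1/Q_m(u')\le C(1+u')e^{u'}$. The product is therefore at most $Cb^2e^u$ on $\{U\le u\}$.

By (9), $\int q_{\theta'}(k)\,d\mu(\theta')\ge H(k)-Cb^2e^uk/\gamma$. Sum over $0\le k\le2n$, and use (10) and Lemma 2:
$$\sup_{\theta'\in\Theta(\theta)}\mathcal D^{\theta'}(T)\ge\int_0^{2n}H-\frac{Cb^2e^un^2}\gamma\ge\Big(1-\frac Cb\Big)n.$$
Since $\beta_*-u\le C\log(1+b+n_*)$, the claim follows. ∎

## Appendix D. Proof of Theorem 4

In this appendix, $O(\cdot)$ terms may depend on $K$ and on the other fixed quantities, but not on $\gamma$.

**Sufficiency.** For each rational $s\ge0$ and each integer $k\ge1$, cover $\{g\le s\}$ by countably many nonempty bounded sets of upper box dimension at most $s+1/k$. List all these sets as $E_1,E_2,\ldots$. Let $\mathcal M_j$ be a maximal $b^{-1/2}$-separated subset of $E_j$. Define
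$$N=\inf\Big\{n:\sum_{k\le n}\big(\vartheta^\top X_k-\mathsf I(\vartheta)\big)>b+\log(2^j|\mathcal M_j|)\ \text{ for some }j\text{ and }\vartheta\in\mathcal M_j\Big\}.$$
Ville's inequality and a union bound give $\mathbb P_\infty(N<\infty)\le1/\gamma$. Start a copy of $N$ at every time, and let $T_\gamma$ be the first alarm. By Lorden's theorem [14, Thm. 2], this probability bound implies $\mathbb E_\infty T_\gamma\ge\gamma$ and $\mathcal D^\theta(T_\gamma)\le\mathbb E^\theta_1N$.

If $\theta\in E_j$, choose $\vartheta\in\mathcal M_j$ within $b^{-1/2}$ of $\theta$. Its random walk has drift at least $\mathsf I(\theta)-1/(2b)$. The mean overshoot of a random walk with positive drift is at most the second moment of its increment divided by the drift [25], which here is $O(1)$. Wald's identity gives
$$\mathsf I(\theta)\mathcal D^\theta(T_\gamma)\le b+\log|\mathcal M_j|+O(1).$$
Thus $\kappa(\theta)$ is at most the upper box dimension of every $E_j$ containing $\theta$. Hence $\kappa\le g$.

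**Necessity.** Fix $s'>s\ge0$. The set $\{\kappa\le s\}$ contains $\{g\le s\}$ and is covered by the sets
$$E_j=\Big\{\theta:\ \tfrac1j\le\|\theta\|\le j,\ \ \mathsf I(\theta)\mathcal D^\theta(T_\gamma)\le b+\tfrac{s'}2\log b\ \text{ for all }\gamma\ge j\Big\},\qquad j\ge3.$$
It suffices to show that each $E_j$ has upper box dimension at most $s'$.

Let $\gamma$ be large and $\delta=4j\,b^{-1/2}\log b$. Let $\theta_1,\ldots,\theta_M\in E_j$ be more than $\delta$ apart. A volume bound gives $v:=b+\log M\le2b$. Apply Theorem 1(b) to $T_\gamma$ with $\varepsilon=1/4$. Then $G_\theta(\mathcal A)\le\mathcal D^\theta(T_\gamma)+O(1)$ uniformly on $E_j$.

We use only the indices with $t_i\le8j^2b$. There are $O(b)$ of them, and $\lambda^i=O(1)$ for each. Let $B_{i,l}$ be the ball of radius $\log b$ about $\sqrt{w_i}\,\theta_l$. For $w_i>b/(4j^2)$, the balls $B_{i,1},\ldots,B_{i,M}$ are disjoint. Some $l$ therefore satisfies
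$$\sum_{i:\,w_i>b/(4j^2)}\mathbb P^0(A_i\cap B_{i,l})=O\Big(\frac1{M\gamma}\Big)=O(e^{-v}).\tag{18}$$

Put $\theta=\theta_l$ and $\Lambda_t=\sqrt t\,\theta^\top Z_t-t\,\mathsf I(\theta)$. For each $i$,
$$\mathbb P^\theta(Z_{w_i}\notin A_i)\ge\mathbb P^\theta(\Lambda_{w_i}\le v)-\mathbb P^\theta(Z_{w_i}\notin B_{i,l})-\mathbb P^\theta(Z_{w_i}\in A_i\cap B_{i,l},\ \Lambda_{w_i}\le v).$$
The two subtracted terms sum to $O(1)$ over our indices:

- The first is $O(b^{-2})$ for each $i$.
- For $w_i>b/(4j^2)$, the second is at most $e^v\,\mathbb P^0(A_i\cap B_{i,l})$, and (18) applies.
- For the remaining $i$, we have $\Lambda_{w_i}\le b/8+\frac12\sqrt b\log b\le b/2$ on $B_{i,l}$. The second term is then at most $e^{b/2}\,\mathbb P^0(A_i)$, and these sum to $O(\gamma^{-1/2})$.

The function $H(t)=\mathbb P^\theta(\Lambda_t\le v)$ is nonincreasing. Its integral is the mean time spent below $v$ by a Brownian motion with drift $\mathsf I(\theta)$ and variance rate $2\mathsf I(\theta)$. This is at least the mean passage time $v/\mathsf I(\theta)$. For $t\ge8j^2b\ge2v/\mathsf I(\theta)$, we have $H(t)\le e^{-t\mathsf I(\theta)/16}$.

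By (4), it follows that $G_\theta(\mathcal A)\ge v/\mathsf I(\theta)-O(1)$. Since $\theta\in E_j$, this gives $\log M\le\frac{s'}2\log b+O(1)$. As $\gamma\to\infty$, the scale $\delta$ tends to zero continuously, with $\log(1/\delta)\sim\frac12\log b$. Hence $E_j$ has upper box dimension at most $s'$. ∎
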